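\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\numberwithin{equation}{section}

\title{Automorphisms of compact quantum groups and Hilbert's basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Chirvasitu and Patri that a compact matrix quantum group has discrete outer automorphism group. Fixing an irreducible character is a polynomial condition on the matrix of an automorphism, so finitely many of these conditions imply all the others. No Lie theory enters the argument.

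We also recover their accompanying results: the inner automorphisms form a compact Lie group, Iwasawa's theorem on identity components has a quantum analogue, and compact actions are virtually inner.
\end{abstract}

\section*{Introduction}

Woronowicz's compact quantum groups \cite{Wor87,Wor98} share much of the representation theory of compact groups, with compact \emph{matrix} quantum groups in the role of compact Lie groups. Their automorphisms, first considered by Wang \cite{Wan}, permute the irreducible representations. Following Patri \cite{Pat}, one calls an automorphism of $G$ \emph{inner} if this permutation is trivial. The inner automorphisms form a normal subgroup $\Aut_\chi(G)$ of $\Aut(G)$, with quotient $\Out(G)$.

For a compact Lie group the outer automorphism group is discrete, and the quantum version of this fact was reached in stages. Patri showed that each irreducible representation has an open stabilizer \cite[proof of Theorem 3.7]{Pat}. The difficulty is that $\Aut_\chi(G)$ is the intersection of infinitely many such stabilizers. Mukherjee and Patri \cite{MP} observed that finitely many suffice when the fusion ring is finitely generated. Chirvasitu and Patri \cite{CP} then found compact matrix quantum groups whose fusion rings are not finitely generated, and proved by another method that $\Out(G)$ is discrete for every compact matrix quantum group \cite[Theorem 2.7]{CP}.\footnote{Statement numbers in \cite{CP} refer to the arXiv version of January 2017.}

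Their proof embeds the stabilizer of a generating representation in a matrix group. It requires that the two topologies agree and that the image be closed. The closed subgroup theorem then makes the stabilizer a Lie group, and an argument along paths shows that its elements near the identity are inner. We know of no other proof in the literature.

Here all of these steps are replaced by one application of Hilbert's basis theorem. Although the fusion ring need not be finitely generated, the equations saying that an automorphism fixes the irreducible characters lie in a commutative polynomial ring, whose variables are the entries of the matrix by which the automorphism acts on generators. So finitely many stabilizers always suffice.

Using the basis theorem to shorten an infinite system of equations is a standard device. It underlies the proofs of Ehrenfeucht's conjecture by Albert and Lawrence \cite{AL} and by Guba \cite{Gub}, as well as the familiar fact that, for an algebraic group action, the pointwise stabilizer of a set is that of a finite subset. In a setting close to ours, Davydov, Etingof and Nikshych \cite[Proposition 3.11]{DEN} show that, under a finiteness hypothesis, the autoequivalences of a tensor category that fix a generator form an algebraic group. We claim only the application of the device to the present problem.

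Section~\ref{se.prel} fixes notation and lists the standard facts we use.

Section~\ref{se.auto} begins with the proof of discreteness (Theorem~\ref{th.out}). We then supply the rest of the structure theory: $\Aut_\chi(G)$ is a compact Lie group (Corollary~\ref{cor.lie}), and for any compact quantum group it has the same identity component as $\Aut(G)$ (Theorem~\ref{th.iwa}). The closed subgroup theorem is used only to put a Lie structure on a closed subgroup of a unitary group, and discreteness does not depend on it.

In Section~\ref{se.appl} the dynamical applications of \cite{CP} are obtained by counting orbits, without the results on almost periodic $C^*$-dynamical systems used there.

\section{Preliminaries}\label{se.prel}

The facts about compact quantum groups recalled here can be found in \cite{Wor87,Wor98,DK}.

Let $G$ be a compact quantum group. We write $(A,\Delta)$ for its CQG algebra, that is, the Hopf $*$-algebra spanned by the coefficients of its finite-dimensional unitary representations. The Haar state $h$ defines an inner product $\langle a,b\rangle=h(b^*a)$ on $A$, linear in $a$, with norm $\|\cdot\|_2$. For $v$ in the set $\Irr(G)$ of classes of irreducible representations, let $C_v$ be the finite-dimensional space of coefficients of $v$ and let $\chi_v\in C_v$ be its character. The Peter--Weyl theorem says that
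\[
  A=\bigoplus_{v\in\Irr(G)}C_v
  \qquad\text{and}\qquad
  \langle\chi_v,\chi_w\rangle=\delta_{v,w}.
\]

One calls $G$ a \emph{compact matrix quantum group} if the coefficients of a single finite-dimensional representation generate its $C^*$-algebra. These coefficients and their adjoints then generate $A$, so $A$ is finitely generated as an algebra.

The group $\Aut(G)$ consists of the $*$-automorphisms $\alpha$ of $A$ with $\Delta\alpha=(\alpha\otimes\alpha)\Delta$. They preserve $h$, by uniqueness of the Haar state. Applied entrywise, $\alpha$ sends an irreducible representation $v$ to an irreducible representation $\alpha v$, and
\[
  \alpha(C_v)=C_{\alpha v},\qquad \alpha(\chi_v)=\chi_{\alpha v}.
\]
Orthonormality of characters therefore gives
\begin{equation}\label{eq:test}
  \langle\alpha(\chi_v),\chi_v\rangle=
  \begin{cases}
    1&\text{if }\alpha v=v,\\
    0&\text{otherwise.}
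  \end{cases}
\end{equation}
The kernel of the action on $\Irr(G)$ is $\Aut_\chi(G)$, and $\Out(G)=\Aut(G)/\Aut_\chi(G)$ carries the quotient topology.

As in \cite{Pat,CP}, we make $\Aut(G)$ a topological group by means of pointwise convergence on $A$ in the universal $C^*$-norm $\|\cdot\|$. All we use about this norm is that it is invariant under $\Aut(G)$ and dominates $\|\cdot\|_2$. The proofs thus apply equally to the reduced $C^*$-norm and to $\|\cdot\|_2$ itself.

Finally, we use Hilbert's basis theorem in the following form: \emph{the ideal generated by any family of complex polynomials in finitely many commuting variables is generated by a finite subfamily.}

\section{The structure of the automorphism group}\label{se.auto}

We start with Patri's observation on stabilizers.

\begin{lemma}\label{le.open}
For any compact quantum group $G$ and any $v\in\Irr(G)$, the stabilizer of $v$ is open and closed in $\Aut(G)$.
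\end{lemma}

\begin{proof}
The $\{0,1\}$-valued function of $\alpha$ in \eqref{eq:test} is continuous, because $|\langle a,\chi_v\rangle|\le\|a\|_2\le\|a\|$ for all $a\in A$.
\end{proof}

The next statement is the main point, and it is purely algebraic.

\begin{proposition}\label{pr.finite}
Let $G$ be a compact matrix quantum group. There is a finite set $F\subseteq\Irr(G)$ such that every automorphism fixing each element of $F$ is inner.
\end{proposition}

\begin{proof}
Since $A$ is finitely generated, there is a finite set $E\subseteq\Irr(G)$ such that $C=\bigoplus_{v\in E}C_v$ generates $A$ as an algebra. Let $x_1,\dots,x_d$ be a basis of $C$. For each $v\in\Irr(G)$ choose a noncommutative polynomial $p_v$ with $\chi_v=p_v(x_1,\dots,x_d)$, and for $t=(t_{ij})\in M_d(\bC)$ put
\[
  P_v(t)=\Big\langle p_v\Big(\sum_j t_{1j}x_j,\ \dots,\ \sum_j t_{dj}x_j\Big),\ \chi_v\Big\rangle-1 .
\]
Expanding shows that $P_v$ is an ordinary polynomial in the $d^2$ scalars $t_{ij}$. By the basis theorem, the ideal generated by all the $P_v$ is generated by those with $v$ in some finite set $E'$. Take $F=E\cup E'$.

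Suppose that $\alpha$ fixes each element of $F$. Then $\alpha(C)=C$, so $\alpha(x_i)=\sum_j t_{ij}x_j$ for some matrix $t$. As $\alpha$ is an algebra homomorphism,
\[
  P_v(t)=\langle\alpha(\chi_v),\chi_v\rangle-1\qquad\text{for all }v\in\Irr(G).
\]
By \eqref{eq:test}, $P_v(t)=0$ exactly when $\alpha v=v$. This holds for $v\in E'$, and hence for every $v$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.7]{CP}}]\label{th.out}
If $G$ is a compact matrix quantum group, then $\Aut_\chi(G)$ is open in $\Aut(G)$. Equivalently, $\Out(G)$ is discrete.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr.finite}, $\Aut_\chi(G)$ is the intersection of finitely many stabilizers, and these are open by Lemma~\ref{le.open}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pr.finite} needs from the Haar state only linear functionals $\varphi_v$ with $\varphi_v(\chi_w)=\delta_{v,w}$. These exist whenever the irreducible characters are linearly independent. The proposition therefore holds, with the same proof, for the Hopf automorphisms of any finitely generated cosemisimple Hopf algebra over an algebraically closed field of any characteristic.
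\end{remark}

\begin{remark}
The set $E'$ cannot be dropped, even for finite groups. Let $G\subset O(2)$ be generated by the rotation $r$ through $\pi/m$, where $m\ge2$, and a reflection $s$. Let $u$ be its defining representation. The automorphism $r\mapsto r$, $s\mapsto rs$ exchanges the two one-dimensional representations sending $r$ to $-1$ and fixes all other irreducible representations. So $F$ must contain one of those two, and neither occurs in $u^{\otimes k}$ for $k<m$.
\end{remark}

We turn to the inner automorphism group itself. In the matrix case the following is \cite[Theorem 3.4]{Pat}; we include a direct proof.

\begin{lemma}\label{le.cpt}
For any compact quantum group $G$, the group $\Aut_\chi(G)$ is compact.
\end{lemma}

\begin{proof}
Let $\cU=\prod_v U(C_v)$ be the compact group of linear maps $A\to A$ that restrict to a unitary operator on each $C_v$. Every element of $A$ lies in a finite sum of the spaces $C_v$, on which all norms are equivalent. So the product topology on $\cU$ is that of pointwise norm convergence.

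Inner automorphisms preserve $h$ and each $C_v$. Hence $\Aut_\chi(G)$ is the topological subgroup of $\cU$ cut out by the equations
\[
  \beta(ab)=\beta(a)\beta(b),\qquad
  \beta(a^*)=\beta(a)^*,\qquad
  \Delta\beta(a)=(\beta\otimes\beta)\Delta(a),\qquad
  \beta(\chi_v)=\chi_v,
\]
for $a,b\in A$ and $v\in\Irr(G)$. In each equation both sides are continuous functions of $\beta\in\cU$ with values in a fixed finite-dimensional space. The subgroup is therefore closed.
\end{proof}

\begin{corollary}[{\cite[Corollaries 2.9 and 2.10]{CP}}]\label{cor.lie}
If $G$ is a compact matrix quantum group, then $\Aut_\chi(G)$ is a compact Lie group and $\Aut(G)$ is a Lie group.
\end{corollary}

\begin{proof}
Let $C$ be as in the proof of Proposition~\ref{pr.finite}. Restriction $\Aut_\chi(G)\to U(C)$ is a continuous homomorphism, and it is injective because $C$ generates $A$. By compactness it is a topological isomorphism onto a closed subgroup of $U(C)$, and closed subgroups of unitary groups are Lie groups \cite{vN}. By Theorem~\ref{th.out}, $\Aut(G)$ contains this Lie group as an open subgroup, so it is a Lie group too.
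\end{proof}

For completeness we record the quantum analogue of Iwasawa's theorem \cite{Iwa}, for which the argument is essentially that of \cite{CP}. A superscript $0$ denotes the identity component.

\begin{theorem}[{\cite[Theorem 2.11 and Corollary 2.12]{CP}}]\label{th.iwa}
For any compact quantum group $G$ we have $\Aut^0(G)=\Aut^0_\chi(G)$. This group is compact, and it is a Lie group if $G$ is a compact matrix quantum group.
\end{theorem}

\begin{proof}
By Lemma~\ref{le.open}, the connected group $\Aut^0(G)$ lies in every stabilizer. It therefore lies in $\Aut_\chi(G)$, and hence in $\Aut_\chi^0(G)$. The opposite inclusion is clear. The remaining claims follow from Lemma~\ref{le.cpt} and Corollary~\ref{cor.lie}.
\end{proof}

\section{Applications to CQG dynamical systems}\label{se.appl}

A \emph{CQG dynamical system} \cite{MP} is an action of a group $\Gamma$ on $G$, given by a homomorphism $\Gamma\to\Aut(G)$. It is \emph{compact} if the orbit of each $a\in A$ is relatively compact in the $\|\cdot\|_2$-completion of $A$. Let $\Gamma_\chi$ be the subgroup of elements acting by inner automorphisms. The following is \cite[Theorem 3.3]{CP}, with a bound on the index.

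\begin{theorem}\label{th.vinn}
Let $\Gamma$ act compactly on a compact matrix quantum group $G$, and let $F$ be as in Proposition~\ref{pr.finite}. Then
\[
  [\Gamma:\Gamma_\chi]\le\prod_{v\in F}|\Gamma v|<\infty .
\]
\end{theorem}

\begin{proof}
The orbit of $\chi_v$ is orthonormal and relatively compact, so it is finite, and so is $\Gamma v$. By Proposition~\ref{pr.finite}, $\Gamma_\chi$ is the stabilizer of the point $(v)_{v\in F}$ in the finite $\Gamma$-set $\prod_{v\in F}\Gamma v$.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.4]{CP}}]
Let $G$ be a compact matrix quantum group with a generating representation $u$ of dimension $m$. If $G$ has only finitely many classes of $m$-dimensional representations, then $\Out(G)$ is finite and $\Aut(G)$ is a compact Lie group.
\end{corollary}

\begin{proof}
Equivalent representations have the same coefficient space. So the coefficients of the representations $\alpha(u)$, $\alpha\in\Aut(G)$, together with their adjoints and $1$, span a finite-dimensional space $D$. This space is $\Aut(G)$-invariant and generates $A$. Each $a\in A$ thus lies in a finite-dimensional invariant space $D^k$, spanned by products of $k$ elements of $D$, on which $\Aut(G)$ acts isometrically. Hence the action of $\Gamma=\Aut(G)$ is compact, and $\Out(G)$ is finite by Theorem~\ref{th.vinn}. Corollary~\ref{cor.lie} now shows that $\Aut(G)$ is a compact Lie group.
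\end{proof}

\end{document}
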